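\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sL}{sl}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\begin{center}
{\Large\bf Semiprime Lie algebras satisfying a standard Lie identity of arbitrary degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
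Pogudin and Razmyslov \cite{PR} showed that, in characteristic zero, a semiprime Lie algebra with the standard identity of degree $5$ satisfies all identities of vector fields on the line.
We prove that a semiprime Lie algebra with a standard identity of any degree satisfies all identities of vector fields on some finite-dimensional superspace.
Among semiprime algebras, the latter property is equivalent to exponentially bounded growth of codimensions.

As an application, we solve the finite basis problem up to solvable ideals for all varieties of exponentially bounded growth and all varieties with a standard identity.
In particular, for every $n$, finitely many identities of the Lie algebra $W_n$ of vector fields in $n$ variables imply all the others in every semiprime Lie algebra.
\end{abstract}

\section{Preliminaries}

We fix a field $k$ of characteristic zero, so it is enough to consider multilinear identities.
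For a multilinear Lie polynomial $f$, the span $f(L)$ of its values on a Lie algebra $L$ is an ideal.
A Lie algebra is \textit{semiprime} if it has no nonzero abelian ideals, or equivalently no nonzero solvable ideals.
It is \textit{prime} if no two nonzero ideals commute.
The \textit{codimension} $c_n(L)$ is the dimension of the space of multilinear Lie polynomials of degree $n$ modulo the identities of $L$.
We say that $L$ has \textit{exponentially bounded growth} if $c_n(L)\leqslant c^n$ for some $c$ and all $n$.

Let $\Lambda$ be the Grassmann algebra on countably many generators.
The \textit{Grassmann envelope} of a Lie superalgebra $\fg=\fg_0\oplus\fg_1$ is the Lie algebra $G(\fg)=(\Lambda\otimes\fg)_0$.
For a variety $\V$ of Lie algebras we write $\fg\in\V$ if $G(\fg)\in\V$.
This means that the multilinear identities of $\V$ vanish on homogeneous elements of $\fg$ when evaluated by the sign rule.
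In this case $\Lambda\otimes\fg\in\V$, and $\fg_K=\fg\otimes K\in\V$ for every field extension $K$.
Subalgebras and ideals of Lie superalgebras are always graded.

Let $W_K(p|q)$ be the Lie superalgebra of formal vector fields over $K$ in $p$ even and $q$ odd variables.
We need two facts about it.
\begin{enumerate}
\item[(W1)] As a vector space, $W_K(m|m)=K[[z_1,\ldots,z_m]]\otimes U$ with $\dim U=2m\cdot 2^m$.
The bracket is a bidifferential operator in the $z_i$ of total order at most one with constant rational coefficients.
Hence a multilinear polynomial of degree $n$ acts as a multidifferential operator of total order less than $n$, with constant coefficients that do not depend on $K$.
\item[(W2)] If $\fg$ is a Lie superalgebra over $K$ and $\fh$ is a subalgebra of codimension $p|q$, then there is a homomorphism $\fg\to W_K(p|q)$ whose kernel lies in $\fh$ (see \cite{Blattner,Scheunert}).
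\end{enumerate}

Given a representation of a Lie superalgebra $\fb$, let $F_j(\fb)$ be the span of the products of at most $j$ operators from $\fb$, including the empty product.
Put $A(\fb)=\bigcup_jF_j(\fb)$.
The associated graded algebra $\gr A(\fb)$ is supercommutative.
A \textit{weak identity} of the representation is a multilinear associative polynomial that vanishes on the operators from $\fb$, again with the sign rule.

Let $B$ be the central closure of a prime associative algebra with $1$, and let $C$ be its center, which is a field.
The following results go back to Martindale (see \cite[Th.~2]{Martindale} and \cite[Th.~2.3.3]{BMM}).
\begin{enumerate}
\item[(M1)] If $a_1,\ldots,a_s\in B$ are linearly independent over $C$, then there are $p_j,q_j\in B$ with $\sum_jp_ja_1q_j\neq0$ and $\sum_jp_ja_iq_j=0$ for $i>1$.
\item[(M2)] If $\dim_CuBu<\infty$ for some $u\neq 0$, then $B$ has a faithful irreducible module on which some nonzero element of $B$ acts with finite rank over $C$.
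\end{enumerate}
Every nonzero ideal of $B$ has nonzero intersection with the original algebra.

\section{On the identities of semiprime Lie algebras and of vector fields}

Razmyslov \cite{Raz85} described the simple Lie algebras with the standard identity of degree $5$.
In \cite{Raz88} he studied simple algebras that satisfy all identities of $W_n$ (see also \cite{RazBook}).
Pogudin and Razmyslov \cite{PR} embedded every semiprime algebra with the standard identity of degree $5$ into a Lie algebra of special derivations.
They deduced that, for semiprime algebras, this one identity implies all identities of $W_1$.
Their proof rests on explicit formulas that are particular to degree $5$.

Behind these results is the finite basis problem for Lie algebras of characteristic zero \cite[Problem~8.9]{Drensky}.
For associative algebras it was solved by Kemer \cite{Kemer}, and for finite-dimensional Lie algebras by Iltyakov \cite{Iltyakov}.
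For a recent account of the identities of $W_1$ see \cite{DMS}.
We know of no finite basis theorem for $W_n$ with $n\geqslant2$, even in the class of semiprime algebras.

We consider two kinds of identities.
The first is the standard Lie identity of degree $2d+1$, which follows from each standard identity of smaller degree:
\begin{equation}\label{eq:st}
\sum_{\sigma\in S_{2d}}(-1)^\sigma\ad x_{\sigma(1)}\cdots\ad x_{\sigma(2d)}\,z=0.
\end{equation}
The second resembles the customary identities of Poisson algebras \cite{Farkas}:
\begin{equation}\label{eq:bip}
\sum_{\sigma\in S_d}\alpha_\sigma\ad[x_{\sigma(1)},y_1]\cdots\ad[x_{\sigma(d)},y_d]\,z=0,\qquad \alpha_\sigma\in k,\quad\alpha_{\mathrm{id}}=1.
\end{equation}
If $c_{2d+1}(L)<d!$, then the $d!$ monomials in \eqref{eq:bip} are linearly dependent on $L$.
Thus every Lie algebra of exponentially bounded growth satisfies an identity of the form \eqref{eq:bip}.
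For background on the growth of codimensions see \cite{Mishchenko}.

Sections~\ref{sec:proof} and~\ref{sec:length} are devoted to the following theorem.

\begin{theorem}\label{th:main}
For every $d$ there is a number $m$ with the following property.
Let $\V$ be a variety of Lie algebras over $k$ satisfying \eqref{eq:st} or \eqref{eq:bip}.
Suppose that a multilinear polynomial $f$ vanishes, for every field $K\supset k$, on every subalgebra of $W_K(m|m)$ that belongs to $\V$.
Then the ideal $f(L)$ is solvable for every $L\in\V$.
\end{theorem}

\begin{corollary}\label{cor:semiprime}
For a semiprime Lie algebra $L$ the following conditions are equivalent.
\begin{enumerate}
\item $L$ has exponentially bounded growth.
\item $L$ satisfies an identity of the form \eqref{eq:bip}.
\item $L$ satisfies all identities of $G(W_k(m|m))$ for some $m$.
\end{enumerate}
They hold whenever $L$ satisfies a standard Lie identity of any degree.
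\end{corollary}

\begin{proof}
We have seen that 1 implies 2.
Suppose that $L$ satisfies \eqref{eq:st} or \eqref{eq:bip}, and take $m$ from Theorem~\ref{th:main}.
By (W1), a multilinear identity $f$ of $G(W_k(m|m))$ vanishes on every $W_K(m|m)$.
So $f(L)$ is solvable, hence zero, and we obtain 3.
Finally, 3 implies 1, because counting the operators in (W1) gives $c_n(L)\leqslant(\dim U)^{n+1}2^{(m+1)n}$.
\end{proof}

The second main result is proved in Section~\ref{sec:basis}.

\begin{theorem}\label{th:basis}
Let $\Sigma$ be a set of multilinear Lie polynomials defining a variety that has exponentially bounded growth or satisfies a standard identity.
Then there is a finite subset $\Sigma_0\subset\Sigma$ such that, in every Lie algebra $L$ satisfying $\Sigma_0$, the ideal $f(L)$ is solvable for each $f\in\Sigma$.
In particular, every semiprime Lie algebra satisfying $\Sigma_0$ satisfies $\Sigma$.
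\end{theorem}

\begin{corollary}\label{cor:Wn}
Let $W$ be $W_n$ or any of its subalgebras, for instance a Lie algebra of Cartan type.
There is a finite set of identities of $W$ such that every semiprime Lie algebra satisfying them satisfies all identities of $W$.
\end{corollary}

\begin{proof}
The count in the proof of Corollary~\ref{cor:semiprime} shows that $W$ has exponentially bounded growth.
\end{proof}

A variety is \textit{verbally semiprime} if its free algebra of countable rank has no nonzero abelian verbal ideals.
The next statement is an analogue of Kemer's results on verbally semiprime associative varieties \cite{Kemer}.

\begin{corollary}
Let $\V$ have exponentially bounded growth or satisfy a standard identity.
The verbally semiprime subvarieties of $\V$ satisfy the descending chain condition.
For a suitable $m$, each of them is generated by Grassmann envelopes of subalgebras of the superalgebras $W_K(m|m)$.
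\end{corollary}

\begin{proof}
The second assertion follows from Theorem~\ref{th:main} applied to the subvariety.
For the first, let $\Sigma$ consist of all multilinear polynomials that are identities of some member of the chain.
Some member satisfies $\Sigma_0$, and by Theorem~\ref{th:basis} it satisfies $\Sigma$.
\end{proof}

\begin{remark}
Neither theorem can be freed of its hypothesis cheaply.
For a Lie algebra $Q$, let $O=U(Q)^*$.
This is a local ring on which $Q$ acts faithfully by derivations, and it has no nonzero proper $Q$-stable ideals.
So $L_Q=(\sL_2\otimes O)\rtimes Q$ is prime, and each of its nonzero ideals contains $\sL_2\otimes O$.
An ideal whose image in $Q$ has dimension at least $d$ violates \eqref{eq:bip}.
Indeed, take $x_i$ with independent images and $y_j=h\otimes\varphi_j$, where $h\in\sL_2$ is nonzero and semisimple, $\varphi_j(1)=0$ and $(x_i\varphi_j)(1)=\delta_{ij}$.
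Evaluation at $1\in U(Q)$ then turns the operator in \eqref{eq:bip} into $(\ad h)^d\neq0$.

If $Q$ is abelian and infinite-dimensional, then $L_Q$ is a prime algebra with a nontrivial identity for which the conditions of Corollary~\ref{cor:semiprime} fail.
Next, fix an identity $g$ of $\sL_2$ of the form \eqref{eq:bip}, and let $g\circ f$ be the result of substituting copies of $f$ in disjoint variables into $g$.
Then $g\circ f$ vanishes on $L_{Q^d}$ if and only if $f$ vanishes on $Q$.
Therefore the last sentence of Theorem~\ref{th:basis}, stated for arbitrary $\Sigma$, is equivalent to a positive solution of the whole finite basis problem.
\end{remark}

\begin{remark}
Our results concern identities.
We do not prove that the algebra $L$ in Corollary~\ref{cor:semiprime} itself embeds in a Lie algebra of vector fields.
Also, the derived length of $f(L)$ in Theorem~\ref{th:basis} may depend on $f$, and we do not obtain a finite basis of identities of $W_n$ in the class of all Lie algebras.
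\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We take $m=4d+D^2$, where $D=D(d)$ is the number from Lemma~\ref{lem:normalizer} below.
Let $\V$ and $f$ be as in the theorem.
By (W2), the assumption on $f$ gives:
\begin{equation}\label{eq:F}
\text{if $\fg\in\V$ is defined over $K$, then $f(\fg)$ lies in every subalgebra of codimension $\leqslant m$.}
\end{equation}
Suppose that $f(L)$ is not solvable for some $L\in\V$.
We shall construct $\fg\in\V$ and an ideal $\fb\subset f(\fg)$ having a simple finite-dimensional quotient.
This quotient will produce a subalgebra that contradicts \eqref{eq:F}.
Throughout this section, ideals of $\fg$ act on $\fg$ by the adjoint representation.

The first lemma makes many factors of a product equal, at the price of passing to superalgebras.
This use of Young diagrams comes from Kemer \cite{Kemer} and Zelmanov \cite{Zelmanov}; see also \cite{Snowden} for commutative algebras.

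\begin{lemma}\label{lem:super}
Let $E$ be an associative superalgebra, and let $g\colon R_1\times\cdots\times R_e\to E$ be an even multilinear map of superspaces.
Let $N\geqslant M^{2^e}$, and suppose that $q_0g_1q_1\cdots g_Nq_N\neq0$, where the $q_i\in E$ are homogeneous and the $g_i$ are values of $g$ on homogeneous elements.
Then $\Lambda\otimes E$ contains a nonzero product of the same form, with the same $q_i$ and with homogeneous arguments from the spaces $\Lambda\otimes R_j$, in which $M$ of the $g_i$ have the same tuple of arguments.
\end{lemma}

\begin{proof}
It is enough to show that one chosen argument can be made the same in $M$ out of any $M^2$ factors, and then to repeat this $e$ times.
Multiplying the odd elements by new generators of $\Lambda$, we may assume that the $M^2$ arguments in question are even.
The product is a nonzero multilinear function of them.

A Young diagram with $M^2$ boxes has a row or a column of length at least $M$.
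So the symmetrizer and the antisymmetrizer of $S_M$ together generate $kS_{M^2}$ as a two-sided ideal.
Hence the symmetrization or the alternation of our function over some $M$ places is nonzero, say on even elements $c_1,\ldots,c_M$.
Put $\sum\theta_i\theta_i'c_i$ in all these places in the first case, and $\sum\theta_ic_i$ in the second, where $\theta_i,\theta_i'$ are new generators of $\Lambda$.
Up to sign, the result is the symmetrization or the alternation multiplied by the product of the new generators.
\end{proof}

For an ideal $\fb$ of $\fg$, put $\Phi(\fb)=[[f(\fg),\fb],\fb]$.
This is an ideal of $\fg$ contained in $\fb$.

\begin{lemma}\label{lem:length}
There is a number $n$ such that, for all $\fg\in\V$ and all ideals $\fb\subset\fg$, every product of $n$ operators from $\Phi(\fb)$ lies in $F_{n-1}(\fb)$.
\end{lemma}

\begin{proof}
Let $g=[[f(a),b],b']$, where $a$ is a tuple of homogeneous elements of $\fg$, and $b,b'\in\fb$ are homogeneous.
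We first show that the symbol of $\ad g$ is nilpotent in $P=\gr A(\fb)$.
It suffices to show that every homomorphism $\chi$ from $P$ to a field $K$ kills it.
We also regard $\chi$ as an even linear function on $\fb_K$.

\underline{Assume that \eqref{eq:bip} holds.}
If the form $\chi([x,y])$ on $\fg_K\times\fb_K$ had rank at least $d$, there would be homogeneous $x_i\in\fg_K$ and $y_j\in\fb_K$ with $\chi([x_i,y_j])=\delta_{ij}$.
Applying $\chi$ to the symbol of \eqref{eq:bip} would give $\pm1=0$.
So the subalgebra $\{x\in\fg_K\mid\chi([x,\fb_K])=0\}$ has codimension less than $d$.
By \eqref{eq:F} it contains the ideal $f(\fg_K)$, whence $\chi(g)=0$.

\underline{Assume that \eqref{eq:st} holds.}
For every odd $\xi\in\Lambda\otimes\fg_K$ we have $(\ad\xi)^{2d}=0$, that is, $(\ad[\xi,\xi])^d=0$.
Taking $\xi\in\fb_1$ gives $\chi([\fb_1,\fb_1])=0$, so $\chi(g)=0$ if $b'$ is odd.

Let $b'$ be even, and put $\psi(x)=\chi([x,b'])$ for $x\in\fg_K$.
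Commutation with $\ad[\xi,\xi]$ induces a derivation $\delta$ of $\Lambda\otimes P_K$ with $\delta^{2d}=0$.
Apply $\delta^{2d}$ to $(b'-\chi(b'))^{2d}$ and then apply $\chi$.
We obtain $\psi([\xi,\xi])^{2d}=0$ in $\Lambda\otimes K$.
For odd $\xi\in\fg_K$ this shows that the form $\psi([x,y])$ vanishes on the odd part.
For $\xi=\sum\theta_ix_i$ with even $x_i$ it shows that the Pfaffians of order $4d$ of this form vanish on the even part.
Thus the kernel of the form is a subalgebra of codimension less than $4d$.
By \eqref{eq:F} it contains $f(a)$, and $\chi(g)=\psi([f(a),b])=0$.

Now apply this to the free superalgebra of $\V$ on countably many generators of each parity.
Take distinct generators for $a,b,b'$, and let $\fb$ be the ideal generated by $b$ and $b'$.
We obtain $(\ad g)^M\in F_{M-1}(\fb)$, and one $M$ serves for all choices of parities.
This relation can be applied to a generator not occurring in it, so it remains true for arbitrary $\fg\in\V$, $\fb$, $a$, $b$ and $b'$.

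In particular, the $M$-th power of every value of $g$ on homogeneous elements of $\Lambda\otimes\fg$ and $\Lambda\otimes\fb$ vanishes in $\Lambda\otimes P$.
Since $P$ is supercommutative, Lemma~\ref{lem:super} shows that any product of $n=M^{2^e}$ values of $g$ vanishes in $P$, where $e$ is the number of variables of $g$.
These values span $\Phi(\fb)$.
\end{proof}

\begin{lemma}\label{lem:limit}
There exist $\fg\in\V$ and an ideal $\fb=\Phi(\fb)$ with a sequence of nonzero operators $e_0,e_1,\ldots$ such that $e_0\in\ad\fb$ and $e_{j+1}\in e_jA(\fb)e_j$.
\end{lemma}

\begin{proof}
Put $T_s=\Phi^s(\fg)$.
Define multilinear polynomials by $t_0=y$ and $t_{s+1}=[[f,t_s],t_s]$, with disjoint variables in the three parts.
We call the variables that are not arguments of a copy of $f$ the \textit{leaves}.
The ideal $T_{s+p}$ is spanned by the values of $t_p$ with leaves in $T_s$.
Since $T_s$ contains the $2s$-th derived ideal of $f(\fg)$, no $T_s(L)$ is solvable.
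By Lemma~\ref{lem:length},
\begin{equation}\label{eq:reduce}
F_\ell(T_{s+\ell})\subset F_{n-1}(T_s).
\end{equation}

Fix $p$.
A \textit{letter} is an operator $\ad x$, where $x$ is a value of $t_p$ on homogeneous elements.
We consider operators $e_j$ built by the rule that $e_0$ is a letter and $e_{i+1}=e_iu_ie_i$, where $u_i$ is a product of fewer than $n$ letters.
Thus $e_j$ consists of at most $2^jn$ letters.
We prove the following by induction on $j$:
\begin{quote}
for all $M$ and $s$ there exist $\fg\in\V$, an operator $e_j$ with letters in $T_s$, and $q_i\in F_{n-1}(T_s)$, such that $q_0e_jq_1\cdots e_jq_M\neq0$.
\end{quote}

For $j=0$, let $N$ be the number given by Lemma~\ref{lem:super} for $t_p$ and $M$.
Take a nonzero product of $N$ letters of $L$ with leaves in $T_{s+N}(L)$.
Make $M$ of them equal by Lemma~\ref{lem:super}, and shorten the words between them by \eqref{eq:reduce}.

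Suppose that the assertion holds for $j$, and apply it to large numbers $M'$ and $s'$.
Expanding the $q_i$, we may assume that each of them is a product of fewer than $n$ letters with leaves in $T_{s'-p}$.
At least $\lfloor M'/2\rfloor/n$ of the disjoint factors $e_jq_1e_j,\ e_jq_3e_j,\ldots$ have middle words of the same length.
If $M'$ is large in terms of $M$, $n$ and $p$, Lemma~\ref{lem:super} makes $M$ of these middle words equal to one word $u_j$, after we replace $\fg$ by $\Lambda\otimes\fg$.
The product now contains $M$ disjoint copies of $e_{j+1}=e_ju_je_j$.
All its letters lie in $T_{s'}$, and its length is at most $\ell=(M'+1)n+2^jnM'$.
For $s'=s+\ell+p$, formula \eqref{eq:reduce} completes the induction.

So for every $p$ there is $\fg^{(p)}\in\V$ with an operator $e_p\neq0$ built from values of $t_p$.
Let $\fg$ be the graded ultraproduct of the $\fg^{(p)}$ over a nonprincipal ultrafilter.
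Let $\fb$ be the ideal generated by the homogeneous elements represented by sequences $(x_p)$, where $x_p$ is a value of $t_{s(p)}$ and $s(p)\to\infty$.
Each such element equals $[[f(a),x'],x'']$ with $x',x''$ of the same kind, so $\fb=\Phi(\fb)$.
For each $j$, the length of $u_j$ and the parities of its letters are constant along the ultrafilter.
Hence the $u_j$ define elements of $A(\fb)$, and the $e_j$ define the required nonzero operators.
\end{proof}

The ideal $\fb$ of Lemma~\ref{lem:limit} is perfect and lies in $f(\fg)$.
By Lemma~\ref{lem:length}, $A(\fb)=F_{n-1}(\fb)$.
So the next proposition applies to it.
We postpone the proof to Section~\ref{sec:length}.

\begin{proposition}\label{prop:length}
Let a perfect Lie superalgebra $\fb$ have a representation with a nonzero weak identity and with $A(\fb)=F_{n-1}(\fb)$.
Suppose that there are nonzero operators $e_j$ such that $e_0$ comes from $\fb$ and $e_{j+1}\in e_jA(\fb)e_j$.
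Then $\fb_K$ has a nonzero finite-dimensional quotient for some field $K\supset k$.
\end{proposition}

We may take $K$ algebraically closed.
Since $\fb$ is perfect, $\fb_K$ has a simple finite-dimensional quotient.
The filtration used in the last lemma is familiar from the work of Guillemin \cite{Guillemin}.

\begin{lemma}\label{lem:normalizer}
There is $D=D(d)$ with the following property.
Let $\fg\in\V$ be defined over an algebraically closed field $K$, and let $\pi\colon\fb\to S$ map an ideal of $\fg$ onto a simple finite-dimensional Lie superalgebra.
Then $\fg$ has a subalgebra of codimension less than $d+D^2$ that does not contain $\fb$.
\end{lemma}

\begin{proof}
The algebra $\sL_{2d+2}$ satisfies no nontrivial identity of degree $2d+1$, as one sees by substituting the matrix units $E_{i,i+1}$.
By Kac's classification \cite{Kac}, a simple finite-dimensional Lie superalgebra that does not contain $\sL_{2d+2}$ has dimension bounded in terms of $d$.
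Let $D$ be this bound, so that $\dim S\leqslant D$.

By Engel's theorem, $S$ contains an even element $h$ with $\ad h$ not nilpotent.
The adjoint module $S$ has only scalar homogeneous endomorphisms.
For even ones this is Schur's lemma.
For an odd one $\theta$, moving the two copies of $\theta$ into different arguments in both orders gives $\theta^2[x,y]=-\theta^2[x,y]$, so $\theta=0$ by Schur's lemma.

Let $\fk=\Ker\pi$, and let $\fn$ be its normalizer in $\fg$.
For homogeneous $x\in\fg$, the map $y\mapsto\pi[x,y]$ is a homomorphism of $\fb$-modules $\fk\to S$ of the same parity as $x$.
It is zero exactly when $x\in\fn$.
Suppose that $x_1,\ldots,x_d$ are homogeneous and linearly independent modulo $\fn$.
The corresponding homomorphisms are linearly independent, so together they map $\fk$ onto $S^d$.
Choose $y_j\in\fk$ of the same parity as $x_j$ with $\pi[x_i,y_j]=\delta_{ij}h$.

Write our identity in the variables $x_1,y_1,\ldots,x_d,y_d$.
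In both cases its operator is a linear combination of products of $d$ commutators of pairs of variables.
The coefficients of the products of $[x_1,y_1],\ldots,[x_d,y_d]$, taken in all orders, have a nonzero sum $c$.
Apply this operator to $b\in\fb$, and then apply $\pi$.

Let $\fk_j$ be the set of elements of $\fb$ that every product of fewer than $j$ operators from $\fg$ maps to $\fk$.
Then $\fk_1=\fk$, $[\fg,\fk_j]\subset\fk_{j-1}$ and $[\fk_i,\fk_j]\subset\fk_{i+j}$.
A term with $s\geqslant1$ factors of the form $[x_i,x_j]$ also has $s$ factors $[y_i,y_j]\in\fk_2$, so it maps $b$ to $\fk_s\subset\fk$.
The remaining terms give $\pm c(\ad h)^d\pi(b)=0$ for all $b$, a contradiction.

Thus $\fn$ has codimension less than $d$.
The kernel of the action of $\fn$ on $S=\fb/\fk$ is the required subalgebra.
\end{proof}

We return to the proof of Theorem~\ref{th:main}.
Lemma~\ref{lem:normalizer} gives a subalgebra of $\fg_K$ of codimension at most $m$ that does not contain $\fb_K\subset f(\fg_K)$.
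This contradicts \eqref{eq:F}, and the theorem follows.

\section{Representations of bounded length}\label{sec:length}

In this section we prove Proposition~\ref{prop:length}.
We begin with two auxiliary statements.
The first uses the maximal rank argument of Flanders \cite{Flanders}.
The second is the count behind the theorem that the complexity function of a proper variety of Lie algebras is entire (see \cite{RazBook,Petrogradsky}); we need it for words with additional letters.

\begin{lemma}\label{lem:slice}
Let $\mu$ be an $r$-linear map over an infinite field.
Suppose that every linear map obtained from $\mu$ by fixing all arguments but one has rank at most $N$.
Then the span of the values of $\mu$ has dimension bounded in terms of $N$ and $r$.
\end{lemma}

\begin{proof}
Write $\mu(y,t)$, where $t$ lies in the tensor product of the last $r-1$ spaces.
By induction on $r$, the maps $\mu(y,\cdot)$ have bounded rank.
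Choose $y^0$ for which the rank is maximal, and decomposable tensors $t_1,\ldots,t_s$ such that the $\mu(y^0,t_i)$ form a basis of the image $Y$.
If $\mu(y^0,t)=0$, then $\mu(y,t)\in Y$ for all $y$, since otherwise some $y^0+\varepsilon y$ would give a larger rank.
So all values of $\mu$ lie in the sum of $Y$ and the images of the $s$ maps $\mu(\cdot,t_i)$.
\end{proof}

\begin{lemma}\label{lem:words}
For a representation with a nonzero weak identity there are sets $\Pi_N\subset S_N$ with the following properties.
First, $|\Pi_N|/N!=o(R^{-N})$ for every $R>0$.
Second, let a word in homogeneous elements of the Lie superalgebra contain each of $N$ marked letters $y_1,\ldots,y_N$ exactly once.
Then it acts as a linear combination of those of its rearrangements in which the order of the marked letters belongs to $\Pi_N$.
\end{lemma}

\begin{proof}
Let the identity have degree $\delta$ and contain the monomial $X_1\cdots X_\delta$.
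Order the letters so that the marked ones are the largest.
Define the parent of a marked letter to be the nearest larger marked letter on its left, if there is one.
This gives a forest, which determines the order of the marked letters in the word.

Suppose that the forest has a chain of $\delta$ vertices, each the parent of the next.
Then the word has a factor $u_1\cdots u_\delta$ in which each $u_i$ begins with its largest letter, and these first letters are marked and decrease.
The left-normed commutator of the letters of $u_i$ is $u_i$ plus lexicographically smaller words.
Substituting these commutators for the $X_i$ expresses our word through smaller rearrangements.

So we may take for $\Pi_N$ the permutations whose forests have no such chain.
Their exponential generating function is majorized by $\varphi_{\delta-1}$, where $\varphi_0=1$ and $\varphi_{i+1}(z)=\exp\int_0^z\varphi_i$.
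This function is entire.
\end{proof}

Let $\fb$ be as in Proposition~\ref{prop:length}.
Adjoin to $A(\fb)$ the parity operator $\tau$ of the representation.
An ideal of the resulting algebra that is maximal among those containing no $e_j$ is prime.
The central closure $B$ of the quotient has the following properties.
\begin{enumerate}
\item[$(*)$] $B$ is generated over its center $C$ by a nonzero homomorphic image $\fl$ of $\fb_C$ and by an element $\tau$ with $\tau^2=1$.
Conjugation by $\tau$ gives the grading of $\fl$.
The subalgebra $A=A(\fl)$ equals $F_{n-1}(\fl)$, and the weak identity holds on $\fl$.
\end{enumerate}
In particular $B=A+A\tau$.
The next three lemmas apply to any central closure $B$ satisfying $(*)$.

\begin{lemma}\label{lem:socle}
There is a nonzero $u\in B$ with $\dim_CuBu<\infty$.
\end{lemma}

\begin{proof}
A \textit{generalized monomial of degree $r$} is a function $p_0z_1p_1\cdots z_rp_r$ of $z_1,\ldots,z_r\in\fl$, with fixed $p_i\in B$.
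Call a subspace of $B$ \textit{$r$-small} if it lies in the span of the values of finitely many generalized monomials of degree at most $r$.
The whole of $B$ is $(n-1)$-small.
Let $r$ be the least number such that $uBu$ is $r$-small for some $u\neq0$, and fix this $u$.
We must show that $r=0$, so suppose that $r\geqslant1$.
Let $w_1,w_2,\ldots$ be the finitely many monomials of degree $r$ that are used for $uBu$, written in disjoint variables, and put $w(z)=\sum w_i$.

\underline{Step 1.}
Let $V\subset B$ be a finite-dimensional subspace on which $v\mapsto uvu$ is injective.
We claim that for some $z$ the map
$$
\mu_z\colon V\otimes V\to B,\qquad v\otimes v'\mapsto uv\,w(z)\,v'u,
$$
is injective.
Suppose not.
Choose $z^0$ for which $\mu_z$ has maximal rank, and a nonzero $\sigma=\sum c_{\alpha\beta}v_\alpha\otimes v_\beta$ in its kernel, where $\{v_\alpha\}$ is a basis of $V$.
Write $\sigma(x)=\sum c_{\alpha\beta}uv_\alpha xv_\beta u$.

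Fix $i$, and replace the $r$ arguments $z_l^0$ of $w_i$ by $z_l^0+t_lz_l$, with arbitrary $z_l\in\fl$ and indeterminates $t_l$.
The rank does not increase, so $\sigma$ extends to an element of the kernel with coefficients in $C[[t_1,\ldots,t_r]]$.
Take the coefficient of $t_1\cdots t_r$ in the resulting equation.
It shows that $\sigma(w_i(z_1,\ldots,z_r))$ is a linear combination of the elements $uv_\alpha w(z^0)v_\beta u$ and of elements $uv_\alpha w_i(\ldots)v_\beta u$ in which at least one $z_l$ is replaced by $z_l^0$.
Hence $\sigma(uBu)$ is $(r-1)$-small.

Now $\sigma(uxu)=\sum_\alpha a_\alpha xb_\alpha$, where the $a_\alpha=uv_\alpha u$ are linearly independent and, say, $b_1\neq0$.
By (M1) there are $p_j,q_j$ with $\sum_jp_j\sigma(uq_jxu)=axb_1$ for all $x$, where $a\neq0$.
So $aBb_1$ is $(r-1)$-small.
Choose $c\in B$ with $u'=b_1ca\neq0$.
Then $u'Bu'$ is $(r-1)$-small, which contradicts the choice of $r$.

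\underline{Step 2.}
Let $N=2^s$.
The space $uBu$ is infinite-dimensional and is spanned by the values of the maps $uz_1\cdots z_j\tau^\varepsilon u$ with $j<n$ and $\varepsilon=0,1$.
By Lemma~\ref{lem:slice}, we can fix all arguments but one in some word $z_1\cdots z_j\tau^\varepsilon$ and obtain a linear map $\lambda\colon\fl\to B$ with $\dim u\lambda(\fl)u\geqslant N$.
Choose homogeneous $y_1,\ldots,y_N$ with the $u\lambda(y_i)u$ linearly independent, and let $V_0$ be the span of the $\lambda(y_i)$.

By Step 1 we can choose $z^{(1)},\ldots,z^{(s)}$ successively so that $V_j=V_{j-1}w(z^{(j)})V_{j-1}$ is isomorphic to $V_{j-1}\otimes V_{j-1}$ and $v\mapsto uvu$ is injective on $V_j$.
Then $V_s\cong V_0^{\otimes N}$.
So $V_s$ contains $N!$ linearly independent products, in which the factors $\lambda(y_1),\ldots,\lambda(y_N)$ occur in all possible orders.
The element $w(z^{(j)})$ occurs $N/2^j$ times in each product.

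\underline{Step 3.}
Expand these products into words in homogeneous elements of $\fl$, and move $\tau$ to the right end.
Mark the letters $y_i$.
The other letters are of level $0$ if they come from $\lambda$ or from the coefficients of $w$, and of level $j$ if they are homogeneous components of entries of $z^{(j)}$.
There is a constant $b$, independent of $N$, such that each level has at most $b$ different letters and each word has at most $bN/2^j$ letters of level $j$.
Rearrangements preserve these conditions.

Give the letters of level $j$ the weight $(2^{j+1}b)^{-1}$, and give a word the product of the weights of its letters.
The weights of all unmarked letters add up to at most $1$, so the unmarked words of any fixed length have total weight at most $1$.
Each of our words, with the marked letters erased, has length at most $2bN$ and weight at least
$$
\prod_{j\geqslant0}(2^{j+1}b)^{-bN/2^j}=c_0^{-N},
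$$
where $c_0$ does not depend on $N$.
So there are at most $c_1^N$ choices for this unmarked word, the positions of the marked letters and the power of $\tau$, with $c_1$ independent of $N$.
Lemma~\ref{lem:words} now gives $N!\leqslant c_1^N|\Pi_N|$, which is false for large $N$.
\end{proof}

By (M2), $B$ has a faithful irreducible module $M$ such that the elements of finite rank form a nonzero ideal $I$ of $B$.

\begin{lemma}\label{lem:finitary}
If $\fl\cap I\neq0$, then $M$ is finite-dimensional.
\end{lemma}

\begin{proof}
Put $\fa=\fl\cap I$, which is an ideal of $\fl$.
Take a nonzero weak identity of $\fa$ of the least possible degree $\delta\geqslant2$.
After renaming the variables, it is the sum of $w'(y_1,\ldots,y_{\delta-1})y_\delta$ with $w'\neq0$ and of terms ending in other variables.
Choose homogeneous $y_i\in\fa$ with $w'(y)\neq0$, and a nonzero $\varphi\in M^*w'(y)$.
By the identity, the functions in $\varphi\fa$ vanish on the common kernel of $y_1,\ldots,y_{\delta-1}$.
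This kernel has finite codimension, so $\varphi\fa$ is finite-dimensional.

Since $\fa M$ is a nonzero submodule, it equals $M$.
So $\psi=\varphi x\neq0$ for some homogeneous $x\in\fa$.
For homogeneous $z\in\fl$ we have
$$
\psi z=\varphi[x,z]\pm(\varphi z)x\in\varphi\fa+M^*x,
$$
and the space on the right is finite-dimensional.
Thus $\psi$ is killed by a graded subspace $\fh\subset\fl$ of finite codimension.
Each $\psi F_j(\fl)/\psi F_{j-1}(\fl)$ is a quotient of the $j$-th supersymmetric power of $\fl/\fh$, so $\psi B$ is finite-dimensional.
The common kernel of $\psi B$ is a proper submodule of $M$ of finite codimension, and it is zero by irreducibility.
\end{proof}

\begin{lemma}\label{lem:abelian}
Suppose that no $\fl_K$ has a nonzero finite-dimensional quotient.
Let $Z$ be the center of $\fl$.
Then $\fl/Z$ is nonzero and has no nonzero abelian ideals.
\end{lemma}

\begin{proof}
Since $\fl$ is perfect and nonzero, $\fl\neq Z$.
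An odd central element generates an ideal of $B$ with zero square, so it is zero, and $Z\subset C$.

We first check that $A\cap I\neq0$.
Take a nonzero $p+q\tau\in I$ with $p,q\in A$ homogeneous of the same parity.
For $x\in A$, the element $pxp-(q\tau)x(q\tau)$ lies in $A\cap I$.
If all these elements vanish, then the same expression vanishes for all $x\in B=A+A\tau$.
Then $q\tau\in Cp$ by (M1) and primeness, so $p+q\tau\in A$.

Let $\fa$ be an abelian ideal of $\fl$.
For homogeneous $a\in\fl$, let $D_a$ be the superderivation $[a,\cdot\,]$ of $A$.
Any product of $n$ operators $D_a$ with $a\in\fa$ kills $A=F_{n-1}(\fl)$.
Hence some nonzero homogeneous $v\in A\cap I$ supercommutes with $\fa$, and $vM$ is a finite-dimensional $\fa$-stable subspace.
On a minimal nonzero $\fa$-stable subspace $M'\subset vM$, the supercommutative algebra $A(\fa)$ acts through a homomorphism $\chi$ onto a field $K$.

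For homogeneous $a_i\in\fa_K$ and $x_i\in\fl_K$ we have
$$
0=D_{a_1}\cdots D_{a_n}(x_1\cdots x_n)=\sum_{\sigma\in S_n}\pm[a_{\sigma(1)},x_1]\cdots[a_{\sigma(n)},x_n].
$$
Apply $\chi$.
Taking all $a_i$ equal and even, and all $x_i$ equal and even, we see that the form $\chi([a,x])$ vanishes on the even parts.
Taking dual families of odd elements, we see that its rank is less than $n$.
So the subalgebra $\{x\in\fl_K\mid\chi([\fa_K,x])=0\}$ has codimension $0|q$ with $q<n$.
Since $W_K(0|q)$ is finite-dimensional, (W2) and our assumption give $q=0$.
Thus the ideal $[\fa,\fl]$ kills $M'$.
The vectors killed by an ideal form a submodule, so $[\fa,\fl]=0$.
We have shown that every abelian ideal lies in $Z$.

Now let $\fn\supset Z$ be an ideal with $[\fn,\fn]\subset Z$.
The kernel of the $C$-valued form $[x,y]$ on $\fn$ is an abelian ideal, so it equals $Z$.
Any product of $2n$ operators $D_y$ with $y\in\fn$ kills $A$.
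If $\dim\fn/Z\geqslant2n$, there are homogeneous $x_i,y_i\in\fn$, $1\leqslant i\leqslant2n$, with $[y_i,x_j]=\delta_{ij}$.
Then $D_{y_1}\cdots D_{y_{2n}}(x_1\cdots x_{2n})=\pm1$, a contradiction.
So $\fn/Z$ is finite-dimensional, and by our assumption $\fl$ acts on it trivially.
Therefore $[\fl,\fn]=[[\fl,\fl],\fn]\subset[\fl,Z]=0$, and $\fn=Z$.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:length}.
Suppose that no $\fb_K$ has a nonzero finite-dimensional quotient.
By Lemma~\ref{lem:abelian}, there are homogeneous $x_0,x_1,\ldots\in\fl\setminus Z$ such that $x_{j+1}$ lies in the derived algebra of the Lie ideal generated by $x_j$.
In particular $x_{j+1}\in(Bx_jB)^2$.

Take an ideal of $B$ that is maximal among those containing no $x_j$.
The quotient is prime, and each of its nonzero ideals contains the image of some $x_j$.
Its central closure again satisfies $(*)$.
By Lemma~\ref{lem:socle} and (M2), the ideal of elements of finite rank in this central closure is nonzero, so it contains the nonzero image of some $x_j$.
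By Lemma~\ref{lem:finitary}, the corresponding module is finite-dimensional.
This gives a nonzero finite-dimensional quotient of some $\fb_K$, a contradiction.

\section{Finite bases of identities for Lie algebras of vector fields}\label{sec:basis}

Theorem~\ref{th:main} reduces Theorem~\ref{th:basis} to a statement about subalgebras of $W_K(m|m)$.
We deduce this statement from the Ritt--Raudenbush theorem \cite[Ch.~III]{Kolchin}: in characteristic zero, any set of differential polynomials in finitely many unknowns and finitely many commuting derivations has a finite subset generating the same radical differential ideal.
The theorem does not apply directly, since our identities involve unboundedly many unknowns.
We apply it instead to the coefficients of the linear differential equations that a subalgebra satisfies.

\begin{proposition}\label{prop:ritt}
For every $m$ and every set $\Sigma$ of multilinear Lie polynomials there is a finite subset $\Sigma_0\subset\Sigma$ such that, for all $K\supset k$, every subalgebra of $W_K(m|m)$ satisfying $\Sigma_0$ satisfies $\Sigma$.
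\end{proposition}

\begin{proof}
We may assume that $\Sigma=\{f_1,f_2,\ldots\}$ is countable.
If the assertion fails, there are subalgebras $\fg^{(i)}\subset W_{K_i}(m|m)$ that satisfy $f_1,\ldots,f_i$ but not all of $\Sigma$.
Let $\mathcal K_i$ be the field of fractions of $K_i[[z_1,\ldots,z_m]]$, so that $\fg^{(i)}\subset\mathcal K_i\otimes U$ in the notation of (W1).
Pass to ultraproducts over a nonprincipal ultrafilter.
We obtain a differential field $\mathcal K$ and a subspace $\fg\subset\mathcal K\otimes U$ on which the multidifferential operators of all $f\in\Sigma$ vanish.

Let $\mathcal J$ be the $\mathcal K$-space with the basis of derivatives $\partial^\alpha u_j$, where the $u_j$ are coordinates on $U$.
Let $\mathcal N\subset\mathcal J$ consist of the linear differential expressions that vanish on $\fg$.
Fix an orderly ranking of the derivatives.
The set of leading derivatives of elements of $\mathcal N$ is closed under differentiation.
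By Dickson's lemma, it is generated by the leading derivatives of finitely many monic elements $\ell_1,\ldots,\ell_s\in\mathcal N$.
Call the derivatives outside this set \textit{standard}.
They form a basis of $\mathcal J/\mathcal N$, so they are linearly independent over $\mathcal K$ as functions on $\fg$.

Let $c=(c_1,\ldots,c_t)$ be the list of the nonleading coefficients of the $\ell_j$.
Replacing them by differential indeterminates $X=(X_1,\ldots,X_t)$ gives monic expressions $\ell_j(X)$.
Modulo the derivatives of the $\ell_j(X)$, every $\partial^\alpha u_j$ is a linear combination of standard derivatives with coefficients in $k\{X\}$.
Fix one such expression for each $\partial^\alpha u_j$, and substitute these expressions for the derivatives of every argument in every coordinate of every $f\in\Sigma$.
Let $\mathcal P\subset k\{X\}$ be the set of all coefficients of the resulting products of standard derivatives.

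Products of standard derivatives of different arguments are linearly independent as functions on a Cartesian power of $\fg$.
Hence $\mathcal P$ vanishes at $c$.
Conversely, if $\mathcal P$ vanishes at a tuple $c'$ from a differential field, then all $f\in\Sigma$ vanish on the solutions of $\ell_1(c')=\cdots=\ell_s(c')=0$.

Choose a finite subset $\mathcal P_0\subset\mathcal P$ by the Ritt--Raudenbush theorem, and represent $c$ by tuples $c^{(i)}$ from $\mathcal K_i$.
By {\L}o\'s's theorem, for almost all $i$ the set $\mathcal P_0$ vanishes at $c^{(i)}$ and the expressions $\ell_j(c^{(i)})$ vanish on $\fg^{(i)}$.
For such $i$ the whole of $\mathcal P$ vanishes at $c^{(i)}$.
So $\fg^{(i)}$ satisfies $\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basis}]
Some finite subset $\Sigma_1\subset\Sigma$ implies an identity \eqref{eq:st} or \eqref{eq:bip} for some $d$.
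Take $m$ from Theorem~\ref{th:main}; it depends only on $d$.
Let $\Sigma_0$ be the union of $\Sigma_1$ and the finite set given by Proposition~\ref{prop:ritt}, and let $\V$ be the variety defined by $\Sigma_0$.
Every $f\in\Sigma$ vanishes on every subalgebra of $W_K(m|m)$ that belongs to $\V$.
By Theorem~\ref{th:main}, $f(L)$ is solvable for every $L\in\V$.
\end{proof}

\end{document}
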